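# FIBRES OF LUSZTIG'S MAP AND UNIPOTENT CENTRALIZERS

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** Let $G$ be a connected reductive group over an algebraically closed field $\mathbf k$ of characteristic $p\ge0$. Let $W$ be its Weyl group and let $V$ be the real reflection representation of $W$, with an invariant inner product. For a conjugacy class $C$ of $W$ we put $\mu(C)=\dim V^w$, where $w\in C$. The class is *elliptic* if $\mu(C)=0$.

By a Levi subgroup we mean a Levi factor of a parabolic subgroup. We write $W_L$ for the Weyl group of a Levi subgroup $L$ and $A_L$ for its connected centre. The symbol $[a,b]$ denotes an interval of integers.

**0.2.** In [L11] Lusztig defined a map $\Phi=\Phi_p$ from the conjugacy classes of $W$ to the unipotent classes of $G$. It sends $C$ to the smallest unipotent class meeting the Bruhat cell of an element of minimal length in $C$. The images of elliptic classes are called *basic*. We write $F(u)$ for the fibre of $\Phi$ over the class of $u$, and $\Phi^L$ for the analogous map of a Levi subgroup $L$. We shall use the following known facts.

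(a) $\Phi$ is surjective, and it is injective on elliptic classes ([L11], [L12a, 1.3]).

(b) If an elliptic class $C'$ of $W_L$ lies in the class $C$ of $W$, then $\Phi^L(C')\subset\Phi(C)$ ([L11, 1.1], [L12a, 1.4]).

(c) In the situation of (b) we have $C\cap W_L=C'$ ([GP00, 3.2.11]).

**0.3.** Two classes of $W$ belong to the same *stratum* if they have the same image under $\Phi_p$ for every $p$; see [L15, §4].

Let $G$ be simple and let $C$ be elliptic. In [L26] Lusztig attaches to $C$ a group $H_C$. It is the reductive quotient of the connected centralizer of an element of $\Phi_p(C)$, with $p=2$ or, for two classes, $p=3$. He shows that $H_C$ is a product of symplectic groups $Sp_{2n_j}$, and that the full centralizer preserves each factor except for one class $C_{ex}$ in type $E_8$ [L26, 1.2].

His main theorem [L26, 1.4] says that for $C\ne C_{ex}$ there exists a bijection from $\prod_j[0,n_j]$ to the stratum of $C$ which turns the sum of the coordinates into $\mu$. For $C_{ex}$ one must first divide by an involution. The proof computes the two sides separately, and the connection between them is described there as unexplained.

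**0.4.** In §1 we construct a canonical bijection $\prod_j[0,n_j]\to F(u)$ for every unipotent element $u$, in every characteristic, with no exceptional case (Theorem 1.2). It comes from a finer statement. Suitable Levi subgroups in which $u$ is basic form a Boolean lattice. A product of hyperoctahedral groups, coming from the full centralizer of $u$, acts on this lattice, and $F(u)$ is the set of orbits.

For an arbitrary stratum we also show that $H_C$ is, up to isogeny, a normal subgroup of the reductive quotient of a connected centralizer in $G$ itself (Theorem 1.4). The theorem of [L26] is recovered in 1.12.

The proofs in §1 combine a general argument of Bala–Carter type with the explicit description of $\Phi$ in [L12] and the orders of some normalizers from [H80]. Thus they still involve a case analysis.

**0.5.** In §2 we explain, for $\mathbf k=\mathbf C$, why the centralizer $Z$ of $u$ governs $F(u)$. We identify $F(u)$ with a set of conjugacy classes of tori in $Z$ which is defined by the coadjoint representation of $Z$ alone (Theorem 2.2). In particular, for semisimple $G$, the class of $u$ is basic exactly when the generic coadjoint stabilizer in $Z$ contains no nontrivial torus.

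The deduction is uniform in the type of $G$. It rests on Yun's theorems [Y21] about the Kazhdan–Lusztig map, whose proofs do use the classification.

**0.6.** In §3 we observe that the conjecture [L26, 0.5(a)] on superstrata fails in type $G_2$.

## 1. The fibre $F(u)$

**1.1.** Fix a unipotent element $u\in G$. Let $Z$ be its centralizer, let $S$ be a maximal torus of $Z$, and let $M=Z_G(S)$. Then $M$ is minimal among the Levi subgroups containing $u$, and $S=A_M$. We realize $W$ by means of a maximal torus of $M$ and put
$$X=V^{W_M},\qquad \Gamma=N_Z(S)/Z_Z(S)\subset N_W(W_M)/W_M.$$
Thus $\Gamma$ is the Weyl group of the possibly disconnected group $Z$. It acts faithfully on $X$, which is the real cocharacter space of $S/A_G$.

A Levi subgroup $L\supset M$ is determined by the subspace $X_L=V^{W_L}$ of $X$. Let $X^L$ be the orthogonal complement of $X_L$ in $X$, and let $\Gamma_L$ be the pointwise stabilizer of $X_L$ in $\Gamma$. Then $X^L$ and $\Gamma_L$ are the analogues of $X$ and $\Gamma$ for the pair $(L,u)$.

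We call a Levi subgroup $L$ *basic for $u$* if $u\in L$ and the $L$-class of $u$ is basic. By 0.2(a) this class comes from a unique elliptic class of $W_L$. We denote by $C_L$ the class of $W$ containing that elliptic class. We shall see in 1.5 that $M$ is basic for $u$.

**Theorem 1.2.** *Let $p$ and $u$ be arbitrary. Among the Levi subgroups containing $M$ which are basic for $u$, choose $L$ with $\dim X_L$ minimal. There exist an orthonormal basis $e_1,\dots,e_n$ of $X^L$ and a partition $[1,n]=\bigsqcup_{j\in J}I_j$ into blocks of sizes $n_j\ge1$ with the following properties.*

*(a) For each $I\subset[1,n]$ there is a Levi subgroup $L_I\supset M$ with $X_{L_I}=X_L\oplus\bigoplus_{i\in I}\mathbf Re_i$. These $2^n$ groups are exactly the Levi subgroups between $M$ and $L$ which are basic for $u$.*

*(b) $\Gamma_L$ consists of all signed permutations of $e_1,\dots,e_n$ which preserve each block. Thus $\Gamma_L=\prod_jW(B_{n_j})$.*

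*(c) The class $C_{L_I}$ depends only on the numbers $i_j=|I\cap I_j|$. The resulting map*
$$\zeta:\prod_{j\in J}[0,n_j]\to F(u)$$
*is a bijection, and $\mu(\zeta(i_*))=\mu(C_L)+\sum_ji_j$.*

If $u$ is basic, then $L=G$. In general, (a) determines the lines $\mathbf Re_i$ and (b) determines the blocks. By (c) and 1.5(a), the pair $(S,L)$ is unique up to $Z$-conjugacy, and its stabilizer in $Z$ acts trivially on $J$. So $\zeta$ does not depend on any choice.

**1.3.** Let $G$ be simple. By the description of $\Phi_p$ in [L12, §§1,2], every fibre of $\Phi_2$ is a stratum, apart from one two-element fibre in each of the types $G_2$ and $E_8$. Each of these two fibres splits into two strata, which are fibres of $\Phi_3$.

Given a stratum, we can therefore write it as $F(u)$, taking $p=2$ when possible and $p=3$ otherwise. Let $L$ be as in 1.2. Let $R$ be the reductive quotient of $Z^0$, and let $H$ be the derived group of the centralizer of $A_L$ in $R$. That centralizer is the reductive quotient of $Z_L(u)^0$. Hence $H$ is, up to isogeny, the group $H_C$ of [L26, 1.1, 1.10] for $C=C_L$.

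**Theorem 1.4.** *In the setting of 1.3 the following hold.*

*(a) $X_L$ is $\Gamma$-stable. The group $L$ is unique, and the $L_I$ are the only Levi subgroups containing $M$ which are basic for $u$.*

*(b) $H$ is a normal subgroup of $R$.*

Part (a) is special to strata. For example, if $u\in SO_7(\mathbf C)$ has Jordan type $(3,1^4)$, there are two choices for $L$.

**1.5.** We begin the proofs with three statements which need no case analysis. Call $X_{L'}$ a *basic subspace* if $L'\supset M$ is basic for $u$. A basic subspace of codimension one in $X$ is called a *wall*.

(a) *The map $X_{L'}\mapsto C_{L'}$ induces a bijection from the set of $\Gamma$-orbits of basic subspaces to $F(u)$, and $\mu(C_{L'})=\dim X_{L'}$.*

An element $w\in W$ is elliptic in exactly one parabolic subgroup, namely the pointwise stabilizer of $V^w$. So the classes of $W$ correspond to the $G$-orbits of pairs $(L',C')$, where $L'$ is a Levi subgroup and $C'$ is an elliptic class of $W_{L'}$. By 0.2(a), these correspond to the $G$-orbits of pairs $(L',v)$ with $v$ a basic unipotent element of $L'$. By 0.2(b), $\Phi$ sends such an orbit to the class of $v$. Hence $F(u)$ is the set of $Z$-orbits of Levi subgroups which are basic for $u$.

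If $u\in L'$, then $A_{L'}$ is a torus of $Z$. Conjugating it into $S$, we get $L'\supset M$. Suppose that $L'$ and $zL'z^{-1}$ both contain $M$, where $z\in Z$. Then $S$ and $z^{-1}Sz$ are maximal tori of $Z\cap L'$. After multiplying $z$ on the right by an element of $Z\cap L'$, we may assume that $z$ normalizes $S$. This proves (a).

(b) *$M$ is basic for $u$, and $C_M$ is the unique element of $F(u)$ with maximal $\mu$.*

The first assertion follows from (a) for the pair $(M,u)$, since $\Phi^M$ is surjective. The second then follows from (a) for $(G,u)$. In particular, $n=\dim X^L$ is the difference between the largest and the smallest value of $\mu$ on $F(u)$.

(c) *The stabilizer in $\Gamma$ of a basic subspace $X_{L'}$ maps onto $N_W(W_{L'})/W_{L'}$, with kernel $\Gamma_{L'}$. In particular, $\Gamma=N_W(W_M)/W_M$.*

Let $g\in N_G(L')$. By 0.2(c), $g$ preserves each elliptic class of $W_{L'}$, so it preserves the $L'$-class of $u$. After multiplying $g$ by an element of $L'$, we may assume that $g\in Z$. After multiplying by an element of $Z\cap L'$, we may also assume that $g$ normalizes $S$. This proves surjectivity. The kernel is $\Gamma_{L'}$ by definition.

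**1.6.** We prove Theorem 1.2 by induction on the semisimple rank. By 1.5(c), its assertions are compatible with products and with passage to the adjoint group. So we may assume that $G$ is almost simple, in any convenient isogeny class.

Once 1.2(a),(b) are known, 1.5(a) shows that $\zeta$ is well defined, satisfies the formula for $\mu$, and is bijective when $L=G$.

If $F(u)$ has one element, then $L=M$ and there is nothing to prove. This settles type $A$, where $\Phi$ is bijective and only the regular class is basic.

**1.7.** Let $G$ be a symplectic or special orthogonal group. The classes of $W(D_r)$ which are not stable under $W(B_r)$ are alone in their fibres [L12, 1.4], and we disregard them.

By [L12, 1.4–1.7], the other classes can be labelled by pairs of partitions $(\lambda,\beta)$. Here $\beta$ lists the lengths of the positive cycles, so that the class is elliptic in the Weyl group of a Levi subgroup $\prod_iGL_{\beta_i}\times G'$, with $G'$ symplectic or orthogonal. The partition $\lambda$ is the Jordan type of the corresponding basic class of $G'$. (In type $B$ with $p=2$ it is taken modulo the radical of the bilinear form.) The possible $\lambda$ and the map $\Phi$ are as follows.

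(i) *Type $C$, $p\ne2$.* All parts of $\lambda$ are even, and $\Phi$ records $\lambda\cup\beta\cup\beta$.

(ii) *Types $B,C,D$, $p=2$.* All parts of $\lambda$ are even, and in type $D$ their number is even. The map $\Phi$ records $\lambda\cup\beta\cup\beta$ together with the set of integers occurring in $\lambda$.

(iii) *Types $B,D$, $p\ne2$.* Even parts of $\lambda$ have even multiplicity, odd parts have multiplicity at most two, and every repeated part is exceeded by an odd number of odd parts. (This is the set $\mathcal R$ of [L12, 1.7].) The map $\Phi$ records $\lambda\cup\beta\cup\beta$.

A *move of size $j$* deletes two parts equal to $j$ from $\lambda$ and adds one part $j$ to $\beta$. Each fibre has an element $(\lambda,\beta)$ from which all its other elements are obtained by moves. In case (i) it is the element for which $\beta$ has no even part. In case (ii) it is the element for which $\lambda$ and $\beta$ have no common part. In case (iii) its existence is proved at the end of [L12, 1.7].

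For this element, let $m_j>0$ be the multiplicity of a part $j$ of $\lambda$. Put
$$n_j=\lfloor m_j/2\rfloor\ \text{ if }p\ne2,\qquad n_j=\lfloor(m_j-1)/2\rfloor\ \text{ if }p=2,$$
and let $J=\{j;\,n_j>0\}$. In all three cases the conditions on $\lambda$ survive the deletion of two equal parts. We conclude:

(a) *The fibre consists of the $\prod_j(n_j+1)$ distinct classes obtained from $(\lambda,\beta)$ by making $i_j\in[0,n_j]$ moves of size $j$ for each $j\in J$.*

**1.8.** We keep this notation for $F(u)$ and assume that $J\neq\emptyset$. We have $L=\prod_iGL_{\beta_i}\times G'$. Since $u$ is regular in each $GL_{\beta_i}$, these are also factors of $M$. By 1.5(b) and 1.7(a),
$$M=\prod_iGL_{\beta_i}\times\prod_{j\in J}(GL_j)^{n_j}\times G'',$$
with $G''$ symplectic or orthogonal. Let $e_1,\dots,e_n$ be unit vectors along the centres of the factors in the middle product. Let $I_j$ index those factors which have size $j$.

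By 1.5(c) for $(L,u)$, the group $\Gamma_L$ is induced by the elements of $W_L$ which stabilize $X$. These permute the factors of equal size arbitrarily and change the signs of the $e_i$ arbitrarily. In type $D$ we use here that $G''$ has positive rank, so that the parity of the number of sign changes can be corrected on its coordinates. Indeed, in cases (ii) and (iii) a copy of the largest part of $\lambda$ survives all the moves in 1.7(a). This proves 1.2(b).

A Levi subgroup between $M$ and $L$ is obtained by absorbing some of the $n$ factors into $G''$ and merging some of the others into larger general linear groups. If two factors are merged, then $u$ is not regular in the resulting general linear group, and the Levi subgroup is not basic for $u$. So every basic subspace containing $X_L$ has the form given in 1.2(a).

The subspaces of this form fall into $\prod_j(n_j+1)$ orbits under $\Gamma_L$. By 1.7(a) for $G'$, this is also the size of the fibre of $\Phi^L$ over $u$. By 1.5(a), all of them are basic. This proves 1.2(a).

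Finally, the positive cycles of $C_{L_I}$ are those of $\beta$ together with $i_j$ cycles of length $j$ for each $j$. So 1.2(c) follows from 1.7(a).

**1.9.** Let $G$ be of exceptional type. We name classes of $W$ as in [Ca72]. In the tables of [L12, 2.2–2.6], the two values of $\mu$ on a two-element fibre are always consecutive. There are twelve fibres with more than two elements, and they are the same for all $p$. One of them contains no elliptic class and is treated in 1.10.

The other eleven are listed below. The third column gives the number of classes in the fibre with $\mu=0,1,\dots,n$. The last column gives the order of $\Gamma=N_W(W_M)/W_M$, taken from [H80].

| $G$ | $M$ | classes | order of $\Gamma$ |
|---|---|---|---|
| $F_4$ | $A_1+\tilde A_1$ | 1, 2, 1 | 4 |
| $E_7$ | $D_4+A_1$ | 1, 1, 1 | 8 |
| $E_7$ | $4A_1$ | 1, 1, 1, 1 | 48 |
| $E_8$ | $A_5+A_1$ | 1, 2, 1 | 4 |
| $E_8$ | $A_3+A_2+A_1$ | 1, 2, 1 | 4 |
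| $E_8$ | $D_6$ (two fibres) | 1, 1, 1 | 8 |
| $E_8$ | $2A_3$ | 1, 1, 1 | 8 |
| $E_8$ | $2A_2+2A_1$ | 1, 1, 1 | 8 |
| $E_8$ | $D_4+A_1$ | 1, 1, 1, 1 | 48 |
| $E_8$ | $4A_1$ | 1, 1, 1, 1, 1 | 384 |

Suppose that $u$ is basic, so that $L=G$. By 1.6 it is enough to prove 1.2(a),(b).

*The case $n=1$.* The basic subspaces are $0$ and $X$, and we need only show that $-1\in\Gamma$. This is clear if $-1\in W$. In type $E_6$ the group $M$ has type $A_5$ or $2A_2+A_1$. The corresponding set of simple roots is stable under the diagram automorphism, so the longest element of $W$ acts on $X$ as $-1$.

For $n\ge2$ we apply the induction hypothesis to the proper Levi subgroups which are basic for $u$. This gives:

(a) *Every wall is the fixed hyperplane of a reflection in $\Gamma$, and every basic subspace other than $0$ and $X$ is an intersection of walls.*

*The case $n=2$.* By the table and 1.5(a), a wall exists. By (a), the group $\Gamma\subset O(X)$ is dihedral.

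If $|\Gamma|=4$, there are exactly two reflecting lines, and they are perpendicular. Both are walls, because the table gives two orbits of walls. Hence the theorem holds with two blocks of size one.

If $|\Gamma|=8$, the table gives a single orbit of walls. An orbit of reflecting lines of this group consists of two perpendicular lines. Hence the theorem holds with one block of size two.

*The cases $n=3,4$.* Now $M$ has type $4A_1$ or $D_4+A_1$, and the roots of $G$ orthogonal to the roots of $M$ form a system of type $nA_1$. Choose $e_1,\dots,e_n$ along these roots. The group $\Gamma$ permutes the vectors $\pm e_i$ and has order $2^nn!$, so it contains all signed permutations.

The class in $F(u)$ with $\mu=n-1$ is $5A_1$, respectively $D_4+2A_1$. It is elliptic in a parabolic subgroup of type $D_4+A_1$, respectively $D_6$. In a root system of that type, any parabolic subsystem of type $4A_1$, respectively $D_4+A_1$, is orthogonal to a root. Therefore each wall is one of the hyperplanes $e_i^\perp$.

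By (a), every basic subspace is a coordinate subspace. The table provides a basic subspace in each dimension, and $\Gamma$ is transitive on the coordinate subspaces of a given dimension. So all coordinate subspaces are basic, and the theorem holds with one block.

**1.10.** Let $G$ be of exceptional type and suppose that $u$ is not basic. Then $L\ne G$, so 1.2(a),(b) hold by induction. It remains to show that $\zeta$ is bijective.

If $F(u)$ has two elements, then $n=1$, and this follows from the formula for $\mu$.

The remaining fibre is $\{A_3+4A_1,\ A_3+3A_1,\ (A_3+2A_1)''\}$ in type $E_8$. Here $L$ has type $D_7$, and its elliptic class has negative cycles of lengths $2,1,1,1,1,1$. In the notation of 1.7, we have $\lambda=(4,2^5)$ if $p=2$ and $\lambda=(5,2^4,1)$ otherwise. In both cases the domain of $\zeta$ is $[0,2]$. The three values of $\zeta$ have different $\mu$, so $\zeta$ is bijective. Theorem 1.2 is proved.

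**1.11.** We prove Theorem 1.4. We first show that $X_L$ is $\Gamma$-stable. This is clear if $L=M$ or $L=G$, so we may assume that $p=2$.

In the classical types, $\Gamma$ can only interchange general linear factors of $M$ which have the same size. In case 1.7(ii) the partitions $\lambda$ and $\beta$ labelling $C_L$ have no common part. Hence $\Gamma$ preserves the set of factors $GL_{\beta_i}$, whose centres span $X_L$.

In the exceptional types it suffices, by 1.5(c), to check that
$$|\Gamma|=|\Gamma_L|\cdot|N_W(W_L)/W_L|.$$
By [L12, 2.2–2.6], the fibres of $\Phi_2$ with $M\ne L\ne G$ are the fourteen shown below. Each entry displays the required equality, with the orders taken from [H80].

| $M\subset L$ | $E_6$ | $E_7$ | $E_8$ |
|---|---|---|---|
| $3A_1\subset D_4$ | $12=2\cdot6$ | $96=2\cdot48$ | $2304=2\cdot1152$ |
| $A_3+A_1\subset D_5$ | $2=2\cdot1$ | $8=2\cdot4$ | $96=2\cdot48$ |
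| $2A_2+A_1\subset E_6$ | | $4=2\cdot2$ | $24=2\cdot12$ |
| $A_5\subset E_6$ | | $4=2\cdot2$ | $24=2\cdot12$ |
| $A_3+2A_1\subset D_5+A_1$ | | $4=2\cdot2$ | |
| $A_2+3A_1\subset D_4+A_2$ | | | $24=2\cdot12$ |
| $D_5+A_1\subset D_7$ | | | $4=2\cdot2$ |
| $A_3+2A_1\subset D_7$ | | | $16=8\cdot2$ |

Thus $X_L$ is $\Gamma$-stable. By 1.2(c) and 1.5(a), every basic subspace is a $\Gamma$-translate of some $X_{L_I}$, so it contains $X_L$. This proves 1.4(a).

The Weyl group of $R$ is a subgroup of $\Gamma$. Each of its reflections therefore preserves both $X_L$ and $X^L$, and has its $(-1)$-eigenline in one of them. So the root system of $R$ is the orthogonal union of the roots vanishing on $X_L$ and the roots vanishing on $X^L$. The first of these two sets is the root system of $H$. This proves 1.4(b).

**1.12.** We now deduce the main theorem of [L26]. In the setting of 1.3, the Weyl group $W_H$ of $H$ is a normal reflection subgroup of $\Gamma_L=\prod_jW(B_{n_j})$. It is therefore a product whose $j$-th factor is one of
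$$\{1\},\qquad W(B_1)^{n_j},\qquad W(D_{n_j}),\qquad W(B_{n_j}).$$

By [L26, 1.2(a)], the group $H$ has rank $n$ and all its simple factors have type $C$. This excludes $\{1\}$, and also $W(D_m)$ for $m\ge3$. A factor $W(D_2)$, or $W(B_1)^m$ with $m\ge2$, would give simple factors of $H$ which are permuted nontrivially by $\Gamma_L$. By [L26, 1.2(b)], this happens only for $C_{ex}$.

Thus $W_H=\Gamma_L$ for every other stratum. Our numbers $n_j$ are then those of [L26], and 1.2(c) is a canonical form of [L26, 1.4(a), 1.10].

For $C_{ex}$ the group $M$ has type $D_6$ and $\Gamma=W(B_2)$. The stratum is therefore $[0,2]$, which gives [L26, 1.4(b)]. The exception arose only because $W_H$ has index two in $\Gamma$.

We note a misprint in the list for $E_7$ in [L26, 1.9]. The row beginning with $25$ should end with $C_1$, since the stratum is $\{A_5+A_2,(A_5+A_1)'\}$.

## 2. The coadjoint representation of the centralizer

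**2.1.** Throughout §2 we take $\mathbf k=\mathbf C$. Write $u=\exp e$, and let $\mathfrak g,\mathfrak z$ be the Lie algebras of $G,Z$. For $\xi\in\mathfrak z^*$, let $Z_\xi$ be the stabilizer of $\xi$ in $Z$. The *rank* of an algebraic group is the dimension of its maximal tori.

We call a torus $A\subset Z$ *saturated* if it is a maximal torus of $Z_\xi$ for all $\xi$ in a dense open subset of $(\mathfrak z^*)^A$. This notion depends only on the algebraic group $Z$.

**Theorem 2.2.** *(a) For $\xi$ in a dense open subset of $\mathfrak z^*$,*
$$\operatorname{rank}Z_\xi=\dim A_G+\min_{C\in F(u)}\mu(C).$$

*(b) The map $L\mapsto A_L$ is a bijection from the set of Levi subgroups which are basic for $u$ to the set of saturated tori of $Z$.*

*(c) $F(u)$ is in canonical bijection with the set of conjugacy classes of saturated tori of $Z$. Under this bijection $\mu$ becomes $A\mapsto\dim A-\dim A_G$.*

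**2.3.** Let $O=\mathbf C[[t]]$ and $K=\mathbf C((t))$. Kazhdan and Lusztig [KL88, §9] showed that, for large $N$, the elements $\gamma\in e+t\mathfrak g[[t]]$ lying over a suitable dense open subset of $e+t\mathfrak g[[t]]/t^N\mathfrak g[[t]]$ are regular semisimple, and that their centralizers are maximal tori of a single type $KL(e)$. This type is a conjugacy class of $W$. We call such elements $\gamma$ *generic lifts*. The maximal $K$-split subtorus of the centralizer of a generic lift has dimension
$$d'=\dim A_G+\mu(KL(e)).$$

We use two theorems of Yun [Y21], shrinking the open set if necessary.

(a) *$KL(e)$ is the element of $F(u)$ with minimal $\mu$; that is, $KL$ is the section of $\Phi$ defined in [L12, 0.2].*

(b) *For a generic lift $\gamma$, the affine Springer fibre $Fl_\gamma$ in the affine flag variety has the same dimension as the Springer fibre $\mathcal B_e$.*

**2.4.** We prove 2.2(a). The identity components of the stabilizers in $S$ of points of $\mathfrak z^*$ form a finite set $\mathcal A$ of tori. Any maximal torus of any $Z_\xi$ is conjugate to a member of $\mathcal A$. Hence
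$$\{\xi;\ \operatorname{rank}Z_\xi\ge k\}=\bigcup_{A\in\mathcal A,\ \dim A\ge k}Z\cdot(\mathfrak z^*)^A,$$
and this set is constructible. So the rank of $Z_\xi$ has a constant value $d$ on a dense open set, and $Z\cdot(\mathfrak z^*)^A$ is dense for some torus $A$ of dimension $d$. By 2.3(a) we must show that $d=d'$. Using a nondegenerate invariant form on $\mathfrak g$, we identify $\mathfrak z^*$ with $\mathfrak g/[\mathfrak g,e]$.

*Proof that $d\le d'$.* Let $A$ be as above and put $\mathfrak l=\mathfrak g^A$. The image of $\mathfrak l$ in $\mathfrak z^*$ is $(\mathfrak z^*)^A$. By generic smoothness, the action map $Z\times(\mathfrak z^*)^A\to\mathfrak z^*$ is submersive at some point $(1,\xi)$. Choose $x\in\mathfrak l$ representing $\xi$. Then

(a) $$[\mathfrak z,x]+[\mathfrak g,e]+\mathfrak l=\mathfrak g.$$

Put $\gamma_0=e+tx$ and $\mathfrak h=\mathfrak z+t\mathfrak g[[t]]$. The sum $[\mathfrak h,\gamma_0]+t\mathfrak l[[t]]$ is an $O$-submodule of $t\mathfrak g[[t]]$. For $z\in\mathfrak z$ and $y\in\mathfrak g$ we have
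$$[z+ty,\gamma_0]\equiv t([z,x]+[y,e])\pmod{t^2}.$$
By (a) and Nakayama's lemma, this submodule is all of $t\mathfrak g[[t]]$.

Let $Z_N$ be the inverse image of $Z$ in $G(O/t^N)$. We have just shown that the action map
$$Z_N\times\big(e+t\mathfrak l[[t]]/t^N\mathfrak l[[t]]\big)\to e+t\mathfrak g[[t]]/t^N\mathfrak g[[t]]$$
is submersive at $(1,\gamma_0)$. It is therefore dominant. So some generic lift is $G(O)$-conjugate to an element of $e+t\mathfrak l[[t]]$. Its centralizer contains a conjugate of the split torus $A$, and hence $d\le d'$.

*Proof that $d\ge d'$.* Let $\gamma=e+tx+\cdots$ be a generic lift. Let $Y$ be the locally closed subset of $G(K)/G(O)$ formed by the cosets $gG(O)$ for which $\mathrm{Ad}(g^{-1})\gamma$ lies in $\mathfrak g[[t]]$ and has reduction conjugate to $e$. The projection $Fl_\gamma\to G(K)/G(O)$ has fibres isomorphic to $\mathcal B_e$ over $Y$. By 2.3(b) we get $\dim Y=0$.

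The maximal split torus centralizing $\gamma$ contains a subgroup $A'=(\mathbf C^*)^{d'}\subset(K^*)^{d'}$. This connected group acts algebraically on $G(K)/G(O)$ and preserves $Y$. It therefore fixes the base point, which means that $A'\subset G(O)$.

Reduction modulo $t$ is a homomorphism of algebraic groups $A'\to Z$. It is injective, because its kernel is a closed torsion-free subgroup of a torus. Write $a\in A'$ as $a_0\exp(ty)$ modulo $t^2$. The equality $\mathrm{Ad}(a)\gamma=\gamma$ gives
$$\mathrm{Ad}(a_0)(x+[y,e])=x.$$
So the image of $A'$ fixes the class $\xi$ of $x$ in $\mathfrak z^*$. As $\gamma$ varies, these classes fill a dense subset of $\mathfrak z^*$. Hence $d\ge d'$, and 2.2(a) is proved.

**2.5.** We prove 2.2(b),(c). Let $A\subset Z$ be any torus and put $L=Z_G(A)$. Then $u\in L$ and $A\subset A_L$. The centralizer of $A$ in $Z$ is $Z_L(u)$, and $(\mathfrak z^*)^A$ is the coadjoint representation of $Z_L(u)$.

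For $\xi\in(\mathfrak z^*)^A$, the torus $A$ is maximal in $Z_\xi$ if and only if it is maximal in $Z_L(u)_\xi$. By 2.2(a) for $L$, the generic rank of the latter group is $\dim A_L+m$, where $m$ is the minimum of $\mu$, computed in $W_L$, on the fibre of $\Phi^L$ over $u$. So $A$ is saturated exactly when $A=A_L$ and $m=0$.

This proves (b). Part (c) follows from (b) and the first paragraph of the proof of 1.5(a).

**2.6.** The walls can be read off directly from the bracket of $\mathfrak z$. Call a nonzero weight $\chi$ of $S$ on $\mathfrak z$ *degenerate* if there is no $\xi\in(\mathfrak z^*)^S$ for which the pairing
$$\mathfrak z_\chi\times\mathfrak z_{-\chi}\to\mathbf C,\qquad(y,y')\mapsto\xi([y,y'])$$
is perfect.

(a) *The walls are the kernels in $X$ of the degenerate weights.*

The kernel of any nonzero weight is a hyperplane of the form $X_{L'}$. Fix a hyperplane of this form, and let $Z'=Z_{L'}(u)$, with Lie algebra $\mathfrak z'$. By 2.2(a), $L'$ fails to be basic for $u$ exactly when the generic coadjoint stabilizer in $Z'$ has rank $\dim S$. This means that $Z'\cdot(\mathfrak z'^*)^S$ is dense in $\mathfrak z'^*$.

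By generic smoothness, this holds exactly when, for some $S$-fixed $\xi$, the space $\mathfrak z'\cdot\xi$ contains all weight spaces of $\mathfrak z'^*$ of nonzero weight. That is the perfectness at $\xi$ of the pairings for all nonzero $\chi$ vanishing on $X_{L'}$. Perfectness is an open condition on $\xi$, so (a) follows.

Thus, for basic $u$, the coordinate hyperplanes of Theorem 1.2 are the kernels of the degenerate weights.

## 3. Superstrata

**3.1.** The strata of $G$ are indexed by certain irreducible representations of $W$ [L15]. A *superstratum* is the union of the strata whose representations lie in one family. In [L26, 0.5(a)] it is conjectured that, for $p=0$, the irreducible components of a superstratum are rational homology manifolds.

(a) *This conjecture fails for $G=G_2(\mathbf C)$.*

The reason is the singularity of a subregular sheet in type $G_2$, which is well known (see [Sl80], [BH16]). We spell out the deduction.

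There are three families. The corresponding superstrata are the set of regular elements, the set $\{1\}$, and the set $\Sigma$ of irregular elements other than $1$. By [St65, §5], an element is irregular exactly when it is conjugate into $(\ker\alpha)U_\alpha$ for a simple root $\alpha$. Here $U_\alpha$ is the unipotent radical of the standard parabolic subgroup of semisimple rank one attached to $\alpha$. In $G_2$ both groups $\ker\alpha$ are connected, so $\Sigma$ has at most two irreducible components.

Let $u=\exp e$ be subregular. The exponential map and Kostant's differential criterion for regularity identify the germ of $\Sigma$ at $u$ with a product of two germs. One is smooth. The other is the critical locus of the adjoint quotient map on the Slodowy slice at $e$.

By [Sl80, §8], the map on the slice is the $S_3$-invariant semiuniversal deformation of the singularity $D_4$:
$$(x,y,z,a)\mapsto(a,\ z^2+x^3+y^3+axy).$$
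Its critical locus is given by $z=3x^2+ay=3y^2+ax=0$. This is the union of four lines in the hyperplane $z=0$, namely
$$x=y=0\qquad\text{and}\qquad(x,y)=-\tfrac a3(\omega,\omega^2)\quad(\omega^3=1).$$

So $\Sigma$ has four analytic branches at $u$, and one of its irreducible components has at least two. The top local homology of that component at $u$ then has dimension at least two. This proves (a).
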